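\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cf}{\mathcal F}
\newcommand{\ce}{\mathcal E}
\newcommand{\cm}{\mathcal M}
\newcommand{\cs}{\mathcal S}
\newcommand{\ci}{\mathcal I}
\newcommand{\sS}{\mathsf S}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
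\DeclareMathOperator{\Ent}{Ent}

\title{A phase transition in the lower tail of the parabolic Anderson model with rough spatial noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the parabolic Anderson model on the line, with a noise that is white in time and fractional in space with Hurst parameter $H\in(\frac14,\frac12)$. We find the exact logarithmic asymptotics of $\bp(u(t,x)\le e^{-s})$ as $s/t\to\infty$, uniformly in $t\ge t_0>0$. At fixed time this probability is $\exp(-(K+o(1))s^{\nu})$ with $\nu=\min\{3-H,\frac{4-H}{2-2H}\}$. The two exponents cross at $H_c=(7-\sqrt{33})/4$, and $K$ is explicit for $H\ne H_c$. Below $H_c$, and for every $H<\frac12$ at large times, the cheapest way to make $u$ small is to reduce the variance of the noise at small scales, rather than to shift its mean. We also obtain the negative moments and the almost sure depth of the valleys of $u$.
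\end{abstract}

\section{Introduction}

Hu, Huang, L\^e, Nualart and Tindel \cite{HHLNT} considered the equation
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+u\,\dot W,\qquad t>0,\ x\in\R,
\end{equation}
for a Gaussian noise $\dot W$ that is white in time and fractional in space, with Hurst parameter $\frac14<H<\frac12$. They constructed the solution and showed that, when $u(0,\cdot)\equiv1$, $\log\be[u(t,x)^n]$ grows like $n^{1+1/H}t$. The Lyapunov exponents were then identified in \cite{HLN}, and the height of the spatial peaks in \cite{CHNT}.

These results describe the rare large values of $u$. The other side of intermittency, namely how small $u$ can be, is governed by the lower tail of the KPZ height $\log u$. For space-time white noise this question goes back to Mueller's positivity theorem \cite{Mu} and the bounds of \cite{MN,MF}. Weak noise theory \cite{KK,MKV} predicts a tail $\exp(-Ks^{5/2})$, produced by a deterministic shift of the noise. This was confirmed through exact formulas for the Dirac initial condition \cite{CG,Ts}, in the short time limit in \cite{LT}, and recently for the flat initial condition by Pu \cite{Pu}, who also found the depth of the valleys. For colored noises with a nonnegative covariance, upper bounds are given in \cite{CH,HL}. The rough noise has negative correlations and is left aside in \cite{HL}. We know of no earlier determination of its lower tail exponent.

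We solve this problem, and find that weak noise theory does not always give the right answer. Set
\[
H_c=\frac{7-\sqrt{33}}4=0.3138\ldots,\qquad \nu(H)=\min\Big\{3-H,\ \frac{4-H}{2-2H}\Big\}.
\]
Theorem \ref{thm:tail} shows that for $u(0,\cdot)\equiv1$ and every $t>0$,
\begin{equation}\label{intro1}
-\log\bp\big(u(t,x)\le e^{-s}\big)\sim
\begin{cases}
K_1\,t^{-H}s^{3-H}, & H_c<H<\frac12,\\[2pt]
K_2\,t^{-\frac{3H}{2-2H}}\,s^{\frac{4-H}{2-2H}}, & \frac14<H<H_c,
\end{cases}
\end{equation}
as $s\to\infty$, with the explicit constants \eqref{K1} and \eqref{K2}. At $H=H_c$ the exponent is still $\nu(H)$, and the constant is the value of a variational problem. The result is uniform in time. In particular, for every $H<\frac12$, the second formula in \eqref{intro1} describes the large deviations $s=at$, at speed $t^2$, when $t\to\infty$ and then $a\to\infty$.

The two regimes have a simple explanation. To reach the level $e^{-s}$, the noise must penalize every Brownian path that stays within distance $L=\sqrt{st}$ of $x$. A shift of the noise on this region costs $s^{3-H}t^{-H}$. Alternatively, one can damp the spatial frequencies of order $k$ in the noise. Their It\^o correction is then no longer compensated, which lowers $\log u$ by about $k^{2-2H}t$. The cost is of order one for each space-time cell of size $k^{-2}\times k^{-1}$, hence $tLk^3$ in total. Taking $k^{2-2H}=s/t$ gives the second line of \eqref{intro1}. For white noise this strategy never determines the leading order. For rough noise it can, because the spectral density vanishes at the origin, which makes wide shifts expensive.

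In Section \ref{sec:var} we introduce a variational problem containing both mechanisms, and solve it in the two pure cases. The term for the second mechanism has the form of the Bogoliubov correction to the energy of a one-dimensional Bose gas \cite{LL}. The optimizers are flows of uniform strain, like the one found in \cite{MKV} for white noise.

Section \ref{sec:mom} proves that this problem gives the negative moments of $u$. The main difficulty is the upper bound. The optimal environment has a covariance that differs from the original one by an amount of order one, while the high frequencies are still too rough for a pathwise expansion. We cut time into short blocks and apply Jensen's inequality to a deterministic flow of paths. On each block we use the convexity of the free energy to center the low frequencies and to give the high frequencies back their original law. A second order expansion then becomes possible. The convexity step builds on the inequalities of Maurey \cite{Ma} and Bobkov and G\"otze \cite{BG}. Averaging over independent time slabs and spatial translations, and estimating the first moment under a shifted noise, are also used in \cite{Pu}.

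The last section deduces the tail estimates, for the flat and Dirac initial conditions, and the depth of the valleys. We do not obtain a closed form for the constant at $H_c$, nor the rate function at speed $t^2$ for a fixed value of $a$.

\section{Preliminaries}\label{sec:pre}

We write $\hat v(\xi)=\cf v(\xi)=\int e^{-i\xi x}v(x)dx$, and $\mathsf p_t$ for the heat kernel. Throughout, $\frac14<H<\frac12$ and
\[
S(\xi)=s_H|\xi|^{1-2H},\qquad s_H=\Gamma(2H+1)\sin(\pi H).
\]
As in \cite{HHLNT}, the noise satisfies $\be[W(\phi)^2]=\frac1{2\pi}\iint|\hat\phi(s,\xi)|^2S(\xi)\,d\xi\,ds$, and \eqref{spde} is understood in the It\^o sense. We denote by $u$ the solution with initial condition $1$, and by $u^\circ$ the solution with initial condition $\delta_0$ (see \cite{HLN}). We set $\bar u(t)=u^\circ(t,0)/\mathsf p_t(0)$. Relative entropy is denoted by $\Ent$, and the Malliavin derivative by $D$.

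Let $\om$ be an isonormal process over $\HH=L^2(\R_+\times\R)$. For $\eta\ge0$ put $\varphi_\eta=\cf^{-1}(\sqrt S\,e^{-\eta\xi^2/2})$ and $\gamma_\eta=\varphi_\eta*\varphi_\eta$, and realize the noise as $W(\phi)=\om(\varphi_0*\phi)$. By homogeneity, uniformly in $\eta>0$,
\begin{equation}\label{decay}
|\gamma_\eta(x)|\le C|x|^{2H-2},\qquad|\varphi_\eta(x)|\le C|x|^{H-3/2}.
\end{equation}
For $\eta>0$, a continuous path $X$ on a time interval $I$, and $z\in\mathbb C$, set
\[
e_X(s,y)=\1_I(s)\varphi_\eta(y-X_s),\qquad M_z(X)=\exp\Big(z\,\om(e_X)-\frac{z^2}2\|e_X\|^2\Big).
\]
Let $u_\eta$ and $\bar u_\eta$ be the solutions obtained by replacing $\varphi_0$ with $\varphi_\eta$. After reversing the noise in time on $[0,t]$, the Feynman--Kac formula reads
\[
u_\eta(t,x)=\be_B[M_1(x+B)],\qquad\bar u_\eta(t)=\be_B[M_1(B)\mid B_t=0],
\]
where $B$ is a Brownian motion on $[0,t]$. The chaos expansions of \cite{HHLNT,HLN} show that $u_\eta$ is the image of $u$ under the second quantization of the contraction $\phi\mapsto\mathsf p_\eta*\phi$, and that $u_\eta\to u$ in $L^2$. The second quantization is a Markov operator preserving $\bp$. Hence, by Jensen's inequality and Fatou's lemma,
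\begin{equation}\label{approx}
\be[u_\eta(t,x)^{-p}]\le\be[u(t,x)^{-p}]=\lim_{\eta'\downarrow0}\be[u_{\eta'}(t,x)^{-p}],\qquad p>0,
\end{equation}
and likewise for $\bar u$. We shall often \emph{rescale by $\tau$}, that is, apply the unitary change of variables $(s,y)\mapsto(s/\tau,y/\sqrt\tau)$. It turns $e_X$ into $\tau^{H/2}e_{X'}$, where $X'_s=X_{\tau s}/\sqrt\tau$ and $\eta$ is replaced by $\eta/\tau$.

For $a=(x,y)\in\R^2$, let $E_a$ be the expectation over a Brownian bridge $B$ from $x$ to $y$ on $[0,1]$, and $E_{a,a'}$ the expectation over two independent bridges $B,B'$. Let
\[
d(a,a')=\min_{0\le s\le1}|(1-s)(x-x')+s(y-y')|.
\]
For $R\ge0$, let $\Pi$ be the orthogonal projection of $\HH$ on the spatial frequencies $|\xi|\le R$. Set $V=\langle e_B,e_{B'}\rangle=\int_0^1\gamma_\eta(B_s-B'_s)ds$ and $V^\perp=\langle e_B,\Pi^\perp e_{B'}\rangle$.

\begin{lemma}\label{lem:kernel}
Uniformly in $\eta>0$ and $a,a'\in\R^2$, for every $\lambda>0$,
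\[
E_{a,a'}e^{\lambda|V|}\le C_\lambda,\qquad(E_{a,a'}V^2)^{1/2}\le C(1+d(a,a'))^{2H-2},\qquad(E_{a,a'}(V^\perp)^2)^{1/2}\le\delta_R,
\]
where $\delta_R\to0$ as $R\to\infty$. The first bound also holds for two independent Brownian motions on a bounded interval.
\end{lemma}

\begin{proof}
Write $B-B'=\Delta+c$, with $\Delta$ centered and $c$ affine. Then
\[
E_{a,a'}V^m=\int_{[0,1]^m}\int_{\R^m}e^{i\sum\xi_jc(s_j)}\,E\big[e^{i\sum\xi_j\Delta_{s_j}}\big]\prod_{j=1}^m\frac{S(\xi_j)e^{-\eta\xi_j^2}}{2\pi}\,d\xi\,ds .
\]
The Gaussian expectation is positive, so $|E_{a,a'}V^m|\le EV_0^m$, where $V_0$ corresponds to $c=0$. Hence $E_{a,a'}e^{\lambda|V|}\le2Ee^{\lambda V_0}$. For Brownian motions, $\sup_\eta Ee^{\lambda V_0}<\infty$ by \cite[Proposition 4.1(iii)]{HHLNT}. The bound for bridges follows from the Cauchy--Schwarz inequality and time reversal, because a bridge on $[0,\frac12]$ has a bounded density with respect to Wiener measure.

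For the second bound, let $d=d(a,a')\ge1$. On the event $\{\sup|\Delta|\le d/2\}$ use \eqref{decay}. Its complement has probability at most $Ce^{-cd^2}$, and there we use the first bound. Finally, $E_{a,a'}(V^\perp)^2$ is at most the integral above with $m=2$, $c=0$, $\eta=0$, restricted to $|\xi_1|,|\xi_2|>R$. This is the tail of a convergent integral.
\end{proof}

We also recall some trace inequalities. Let $\phi\ge0$ be convex with $\phi(0)=0$, let $A\ge0$, and let $\mathcal V$ be a contraction such that $\mathcal V^*A\mathcal V$ is compact. Jensen's inequality in an eigenbasis of this operator gives Berezin's inequality
\begin{equation}\label{berezin}
\Tr\phi(\mathcal V^*A\mathcal V)\le\Tr\mathcal V^*\phi(A)\mathcal V .
\end{equation}
If $\mathrm{Op}(a)$ is the Fourier multiplier on $L^2(\R^2)$ with symbol $a\ge0$, then $\Tr\1_U\mathrm{Op}(a)\1_U=(2\pi)^{-2}|U|\iint a$. Let
\[
f(x)=x-\log(1+x).
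\]
Since $f$ is convex and $0\le f'(x)\le x$, Klein's inequality gives, for Hilbert--Schmidt operators $A,A'\ge0$,
\begin{equation}\label{klein}
\Tr f(A)-\Tr f(A')\le\|A\|_{\HS}\|A-A'\|_{\HS}.
\end{equation}

\section{The variational problem}\label{sec:var}

\subsection{Definition and duality}

Let
\[
\sigma(\xi_0,\xi)=\frac{S(\xi)\,\xi^2}{\xi_0^2+\xi^4/4},\qquad\psi(n)=\frac1{8\pi^2}\iint f(n\sigma)\,d\xi_0\,d\xi,\quad n\ge0 .
\]
Thus $\sigma$ is the Fourier transform in time of $S(\xi)e^{-\xi^2|s|/2}$. Integrating in $\xi_0$ gives
\[
\psi(n)=\frac1{4\pi}\int_\R\Big(nS(\xi)+\frac{\xi^2}2-\sqrt{\frac{\xi^4}4+nS(\xi)\xi^2}\Big)d\xi .
\]
The substitution $y=4nS(\xi)/\xi^2$ leads to a Beta integral, which converges because $H>\frac14$. The result is
\begin{equation}\label{psi}
\psi(n)=b_Hn^q,\qquad q=\frac3{1+2H}\in\Big(\frac32,2\Big),\qquad b_H=\frac{(4s_H)^q\,\Gamma(2-q)\,\Gamma(q-\frac12)}{24\,\pi^{3/2}(q-1)} .
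\end{equation}
For a finite measure $\rho$ on $\R$, define
\[
\ce_1(\rho)=\frac1{4\pi}\int S(\xi)|\hat\rho(\xi)|^2d\xi,\qquad\ce_2(\rho)=\int\psi(\rho(x))\,dx,
\]
with $\ce_2(\rho)=\infty$ if $\rho$ has no density. Multiplying $\rho$ by $p$ and dilating it by a factor $L$ multiplies $\ce_i$ by $p^{d_i}L^{-\beta_i}$, where
\[
d_1=2,\quad\beta_1=2-2H,\qquad d_2=q,\quad\beta_2=q-1 .
\]
Our variational quantity is
\begin{equation}\label{defS}
\cs(p,t)=\inf_Y\int_0^t\Big(\frac p2\,E|\dot Y_s|^2+\ce_1(p\rho_s)+\ce_2(p\rho_s)\Big)ds .
\end{equation}
The infimum is over random absolutely continuous paths with $Y_0=0$, and $\rho_s$ is the law of $Y_s$. For $\al\in[0,\infty)^2$, with the convention $0\cdot\infty=0$, put
\[
\mathsf A_\al(Y)=\int_0^1\Big(\frac12E|\dot Y_r|^2+\al_1\ce_1(\rho_r)+\al_2\ce_2(\rho_r)\Big)dr,\qquad\sS(\al)=\inf_Y\mathsf A_\al(Y).
\]
Given $(p,t)$, define
\begin{equation}\label{scales}
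L=\max_{i=1,2}\,(p^{d_i-1}t^2)^{\frac1{2+\beta_i}},\qquad\al_i=p^{d_i-1}t^2L^{-2-\beta_i},\qquad\cm=\frac{pL^2}t .
\end{equation}
Then $\max(\al_1,\al_2)=1$, and by scaling
\begin{equation}\label{scalingS}
\cs(\lambda p,t)=\cm\,\lambda\,\sS(\lambda\al_1,\lambda^{q-1}\al_2),\qquad\lambda>0 .
\end{equation}

Let $\mathcal Y$ be the class of processes $Y_r=y_r+r^{2/3}\zeta$, where $y$ takes finitely many values among the $C^1$ paths starting at $0$, and $\zeta$ is an independent nondegenerate centered Gaussian variable. For $h\in C_c^\infty((0,1)\times\R)$ and $0\le n\in C_c((0,1)\times\R)$, set
\begin{multline*}
\mathsf D_\al(h,n)=\min_{w_0=0}\int_0^1\Big(\frac12\dot w_r^2+\big(\al_1\,\varphi_0*h+\al_2\,\psi'(n)\big)(r,w_r)\Big)dr\\
-\frac{\al_1}2\|h\|_{L^2}^2-\al_2(q-1)\iint\psi(n),
\end{multline*}
where the minimum is over deterministic paths $w$.

\begin{proposition}\label{prop:dual}
We have $\sS(\al)=\inf_{Y\in\mathcal Y}\mathsf A_\al(Y)=\sup_{h,n}\mathsf D_\al(h,n)$. The function $\sS$ is finite and continuous on $[0,\infty)^2$.
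\end{proposition}

\begin{proof}
Adding $r^{2/3}\zeta$ to a process $Y$ raises the kinetic term by $\frac23E\zeta^2$. By convexity it does not increase $\ce_i(\rho_r)$. It also ensures that $\ce_i(\rho_r)\le Cr^{-2\beta_i/3}$, which is integrable because $\beta_i<\frac32$. Now approximate $Y$ in $L^2(H^1)$ by processes with finitely many $C^1$ values. Dominated convergence gives the first identity.

By Legendre duality,
\begin{align*}
\int_0^1\ce_1(\rho_r)dr&=\sup_h\Big\{E\int_0^1(\varphi_0*h)(r,Y_r)dr-\frac12\|h\|_{L^2}^2\Big\},\\
\int_0^1\ce_2(\rho_r)dr&=\sup_{0\le v\in C_c}\Big\{E\int_0^1v(r,Y_r)dr-\iint\psi^*(v)\Big\},
\end{align*}
and $\psi^*(\psi'(n))=(q-1)\psi(n)$. Thus $\mathsf A_\al$ is the supremum over $(h,v)$ of a functional which is concave in $(h,v)$. As a function of the law of $Y$ on $C[0,1]$, this functional is affine and lower semicontinuous, with compact sublevel sets. The minimax theorem \cite[Theorem 6.2.7]{AE} gives the second identity. Finally, $\sS$ is both an infimum and a supremum of continuous functions of $\al$, so it is continuous.
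\end{proof}

\subsection{Solution via self-similar flows}

Put $\kappa=1/\beta_2=\frac{1+2H}{2-2H}$, and for $\beta,j>0$ let
\[
I_\beta=\int_0^1\frac{dy}{\sqrt{y^{-\beta}-1}}=\frac{\sqrt\pi\,\Gamma(\frac1\beta+\frac12)}{\Gamma(\frac1\beta)},\qquad N_j=\frac{\Gamma(j+\frac32)}{\sqrt\pi\,\Gamma(j+1)} .
\]
Define also
\[
m_1=\frac1{6-2H},\quad E_1=\frac{2^{1-2H}\Gamma(2H+1)\Gamma(3-H)}{(3-H)\Gamma(H)},\quad m_2=\frac1{2\kappa+3},\quad E_2=b_HN_\kappa^{\beta_2}\,\frac{2\kappa+2}{2\kappa+3}.
\]

\begin{proposition}\label{prop:explicit}
For $\lambda>0$ we have $\sS(\lambda,0)=c_1\lambda^{2/(2+\beta_1)}$ and $\sS(0,\lambda)=c_2\lambda^{2/(2+\beta_2)}$, where
\[
c_i=\frac{2+\beta_i}{2-\beta_i}\,E_i^{\frac2{2+\beta_i}}\Big(\frac{m_iI_{\beta_i}^2}2\Big)^{\frac{\beta_i}{2+\beta_i}} .
\]
\end{proposition}

\begin{proof}
By scaling we may take $\lambda=1$. Let $\rho(x)=N_j(1-x^2)_+^j$, with $j=\frac32-H$ if $i=1$ and $j=\kappa$ if $i=2$. This is a probability density with second moment $1/(2j+3)=m_i$. Let $U$ be the first variation of $\ce_i$ at $\rho$.

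If $i=2$, then $U=\psi'(\rho)=qb_HN_\kappa^{\beta_2}(1-x^2)_+$. If $i=1$, then $U=s_H(-\Delta)^{1/2-H}\rho$, which is continuous. We use the identity \cite{Dy}
\[
(-\Delta)^\theta(1-x^2)_+^{1+\theta}=(1+\theta)\Gamma(1+2\theta)\big(1-(1+2\theta)x^2\big),\qquad|x|<1,\ 0<\theta<1 .
\]
It gives $U=(3-H)E_1(1-\beta_1x^2)$ on $[-1,1]$. Outside this interval, $U(x)=-C\int\rho(y)|x-y|^{2H-2}dy$ increases with $|x|$.

Drop the index $i$. In both cases $\ce(\rho)=d^{-1}\int U\rho=E$, and
\[
U(x)\ge U(0)-\frac{\beta E}{2m}x^2\quad\text{on }\R,\qquad\text{with equality on }[-1,1].
\]
Apply the convexity of $\ce$ at the dilation of $\rho$ by a factor $\ell>0$. For every probability measure $\mu$ we get
\begin{equation}\label{tangent}
\ce(\mu)\ge\Big(1+\frac\beta2\Big)E\ell^{-\beta}-\frac{\beta E}{2m}\,\ell^{-\beta-2}\int x^2\mu(dx),
\end{equation}
with equality at that dilation.

Let $\ell(r)$ be the increasing solution of
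\[
\frac m2\,\ell'^2=E(\ell^{-\beta}-\ell_*^{-\beta}),\qquad\ell(0)=0,\qquad\text{where }\ \ell_*^{1+\beta/2}I_\beta=\sqrt{2E/m}.
\]
Then $\ell(1)=\ell_*$, $\ell'(1)=0$ and $m\ell''=-\beta E\ell^{-\beta-1}$. If $w$ vanishes near $0$, integration by parts gives
\[
\int_0^1\Big(\dot w^2+\frac{\ell''}\ell w^2\Big)dr=\int_0^1\ell^2\big((w/\ell)'\big)^2dr\ge0 .
\]
By density, the left side is nonnegative for all $w\in H^1$ with $w_0=0$. It vanishes for $w=\ell$. Together with \eqref{tangent}, this shows that the action of any $Y$ is at least $(1+\frac\beta2)E\int_0^1\ell^{-\beta}$, with equality for $Y_r=\ell(r)Y'$ when $Y'$ has density $\rho$. The relation $m\int\ell'^2=\beta E\int\ell^{-\beta}$ and the equation for $\ell$ give $(1-\frac\beta2)\int_0^1\ell^{-\beta}=\ell_*^{-\beta}$. The formula for $c_i$ follows.
\end{proof}

\section{Negative moment formula and bounds}\label{sec:mom}

\subsection{Estimates on a single time block}

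In this subsection the time interval is $[0,1]$. We write $\om_1$ and $\om_2$ for the restrictions of $\om$ to the ranges of $\Pi$ and $\Pi^\perp$. The first lemma replaces the tilted environment by one in which we can compute.

\begin{lemma}\label{lem:convex}
Let $F$ be a random variable such that $h\mapsto F(\om+h)$ is almost surely convex and $C^1$ on $\HH$, and $\|DF\|$ is bounded. There is a probability $\bp_*$, equivalent to $\bp$, under which $\om_1$ and $\om_2$ are independent, $\om_2$ keeps its law,
\begin{equation}\label{subg}
\be_*e^{\om(h)}\le e^{\|h\|^2/2},\qquad h\in\HH,
\end{equation}
and
\begin{equation}\label{convexineq}
-\log\be e^{-F}\ge\be_*F+\Ent(\bp_*|\bp)-\frac12\|\Pi\,\be_*DF\|^2-\frac12\be_*\|\Pi^\perp DF\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bp_F=e^{-F}\bp/\be e^{-F}$ and $\Phi(h)=\log\be e^{-F(\om+h)}$. The function $\Phi$ is concave. This follows from Pr\'ekopa's theorem, applied to the conditional expectations of $F$ given finitely many coordinates. Let $m\in\HH$ be its gradient at $0$. By the Cameron--Martin formula,
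\[
\log\be_Fe^{\om(h)}=\tfrac12\|h\|^2+\Phi(h)-\Phi(0)\le\tfrac12\|h\|^2+\langle m,h\rangle .
\]
Let $\mu_1$ be the law of $\om_1$ under $\bp_F$. Define $\bp_*$ by requiring that $\om_1+\Pi m$ has law $\mu_1$, and that $\om_2$ is an independent white noise. Then \eqref{subg} holds. In particular $\om$ is centered under $\bp_*$, and so the entropy of $\mu_1$ with respect to white noise is $\Ent(\bp_*|\bp)+\frac12\|\Pi m\|^2$.

Let $\be_2$ denote integration in $\om_2$, and $F_1(\om_1)=-\log\be_2e^{-F}$. The density of $\mu_1$ is proportional to $e^{-F_1}$, whence
\[
-\log\be e^{-F}=\be_*F_1(\om_1+\Pi m)+\Ent(\bp_*|\bp)+\tfrac12\|\Pi m\|^2 .
\]
Fix $\om_1$. By Talagrand's transport inequality on Wiener space \cite{FU}, the tilted law of $\om_2$ is the law of $\om_2+v$, for a random $v\in\Pi^\perp\HH$ such that $\frac12E\|v\|^2$ is at most the entropy of that law. Using this and the convexity of $F$,
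\begin{align*}
F_1(\om_1+\Pi m)&\ge\be_2\inf_{v\in\Pi^\perp\HH}\Big\{F(\om+\Pi m+v)+\tfrac12\|v\|^2\Big\}\\
&\ge\be_2\Big[F+\langle DF,\Pi m\rangle-\tfrac12\|\Pi^\perp DF\|^2\Big].
\end{align*}
Integrate under $\bp_*$ and complete the square in $\Pi m$.
\end{proof}

For $0<\ep\le\frac12$ and $a\in\R^2$, set $Z_a=E_aM_\ep(B)$ and $\bar e_a=E_ae_B$. For a finite measure $\mu$ on $\R^2$, with total mass $|\mu|$, define
\begin{gather*}
F=\int\log Z_a\,\mu(da),\qquad\bar e_\mu=\int\bar e_a\,\mu(da),\qquad A=\ep^2\int E_a[\Pi e_B\otimes\Pi e_B]\,\mu(da),\\
G=\iint(1+d(a,a'))^{2H-2}\mu(da)\mu(da').
\end{gather*}

\begin{proposition}\label{prop:block}
There are constants $C$, depending only on $H$, and $C_R$, depending only on $H$ and $R$, such that
\[
\log\be e^{-F}\le\frac12\Tr f(A)+(C+C_R\ep)\ep^2|\mu|+\frac12\Big(\ep\|\bar e_\mu\|+\big(C\delta_R^{1/2}+C_R\ep\big)\ep^2G^{1/2}\Big)^2 .
\]
If $R=0$, then $A=0$.
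\end{proposition}

\begin{proof}
The functional $F$ is convex by H\"older's inequality, and $\|DF\|\le\ep|\mu|\gamma_\eta(0)^{1/2}$. Let $\bp_*$ be given by Lemma \ref{lem:convex}, and write $\|\cdot\|_m$ for the norm of $L^m(\bp_*)$.

\smallskip\noindent\textit{Step 1: Moments under $\bp_*$.}
Factor $M_z=M_z^{(1)}M_z^{(2)}$ according to $e_B=\Pi e_B+\Pi^\perp e_B$. Note that $\|\Pi e_B\|\le C_R$. Integrate $\om_2$ exactly and use \eqref{subg} for $\om_1$. For any paths $B^1,\dots,B^m$ and $|z_i|\le1$, this gives
\begin{equation}\label{replica}
\Big|\be_*\prod_{i=1}^mM_{z_i}(B^i)\Big|\le C_{R,m}\exp\Big(\sum_{i<j}|\langle e_{B^i},e_{B^j}\rangle|\Big).
\end{equation}
Now use independent copies of the bridges, Lemma \ref{lem:kernel} and the Cauchy--Schwarz inequality. For $|z|,|z'|\le1$ and any deterministic function $\Psi(B,B')$ we obtain
\begin{equation}\label{key}
\|E_aM_z(B)\|_m\le C_{R,m},\qquad\big\|E_{a,a'}[M_z(B)M_{z'}(B')\Psi]\big\|_2\le C_R\,(E_{a,a'}\Psi^2)^{1/2}.
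\end{equation}
Let $M^{[i]}$ be $M_\ep$ minus its Taylor polynomial of degree $i-1$ in $\ep$. By Cauchy's formula,
\[
M^{[i]}=\frac{\ep^i}{2\pi\mathrm i}\oint_{|z|=1}\frac{M_z\,dz}{z^i(z-\ep)},\qquad\om(e_B)=\frac1{2\pi\mathrm i}\oint_{|z|=1}\frac{M_z\,dz}{z^2}.
\]
So \eqref{key} remains true when $M_z$ and $M_{z'}$ are replaced by $\om(e_B)$ and $\om(e_{B'})$, or by $\ep^{-i}M^{[i]}$.

We also need
\begin{equation}\label{negmom}
\|Z_a^{-1}\|_m\le C_{R,m}.
\end{equation}
Under $\bp$ we argue as in \cite{MF}. We have $\be Z_a=1$, and $\be Z_a^2+\be\|DZ_a\|^2\le C$ by Lemma \ref{lem:kernel}. By the Paley--Zygmund and Chebyshev inequalities, the event $\{Z_a\ge\frac12,\ \|DZ_a\|\le C'\}$ has probability at least $c>0$, for $C'$ large. On this event convexity gives $\log Z_a(\om+h)\ge-\log2-2C'\|h\|$ for all $h$. Gaussian isoperimetry then bounds all negative moments of $Z_a$ under $\bp$. By Jensen's inequality, the same bounds hold for $E_aM_\ep^{(2)}=\be[Z_a\mid\om_2]$, whose law is the same under $\bp_*$. Finally,
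\[
\big(E_aM_\ep^{(2)}\big)^2\le Z_a\,E_a\big[M_\ep^{(2)}/M_\ep^{(1)}\big],
\]
and the last factor has bounded moments under $\bp_*$, by the argument for \eqref{replica}. This proves \eqref{negmom}.

\smallskip\noindent\textit{Step 2: The mean of $F$.}
For $Z>0$ we have $\log Z\ge(Z-1)-\frac12(Z-1)^2-|Z-1|^3/Z$. By Step 1, $\|Z_a-1\|_m\le C_{R,m}\ep$, and
\begin{align*}
\be_*[Z_a-1]&\ge\frac{\ep^2}2E_a\big[\be_*\om(\Pi e_B)^2-\|\Pi e_B\|^2\big]-C_R\ep^3,\\
\be_*(Z_a-1)^2&\le\ep^2\,\be_*\om(\bar e_a)^2+C_R\ep^3\le C\ep^2+C_R\ep^3 .
\end{align*}
The last inequality uses \eqref{subg} and $\|\bar e_a\|^2=E_{a,a}V\le C$. With $\mathsf q=\frac{\ep^2}2\int E_a[\om(\Pi e_B)^2]\mu(da)$, we obtain
\[
\be_*F\ge\be_*\mathsf q-\tfrac12\Tr A-(C+C_R\ep)\ep^2|\mu| .
\]
Since $\be_*\mathsf q+\Ent(\bp_*|\bp)\ge-\log\be e^{-\mathsf q}=\frac12\Tr\log(I+A)$, it follows that
\begin{equation}\label{mean}
\be_*F+\Ent(\bp_*|\bp)\ge-\tfrac12\Tr f(A)-(C+C_R\ep)\ep^2|\mu| .
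\end{equation}

\smallskip\noindent\textit{Step 3: The gradient of $F$.}
Put $\tilde e_B=e_B-\bar e_a$. Then $D\log Z_a=\ep\bar e_a+\ep Z_a^{-1}E_a[M_\ep\tilde e_B]$. Expanding $M_\ep$ gives $DF=\ep\bar e_\mu+\tilde A\om+r_1+r_2$, where
\begin{gather*}
\tilde A=\ep^2\int E_a[\tilde e_B\otimes\tilde e_B]\,\mu(da),\\
r_1=\ep^2\int(Z_a^{-1}-1)E_a[\om(e_B)\tilde e_B]\,\mu(da),\qquad r_2=\ep\int Z_a^{-1}E_a[M^{[2]}\tilde e_B]\,\mu(da).
\end{gather*}
The functions $\tilde V=\langle\tilde e_B,\tilde e_{B'}\rangle$ and $\tilde V^\perp=\langle\tilde e_B,\Pi^\perp\tilde e_{B'}\rangle$ are orthogonal projections of $V$ and $V^\perp$ in $L^2(E_{a,a'})$. Write $\|r_i\|^2$ as a double integral in $(a,a')$, and apply H\"older's inequality, \eqref{negmom}, \eqref{key} with $\Psi=\tilde V$, and Lemma \ref{lem:kernel}. This gives $\be_*\|r_i\|^2\le C_R\ep^6G$.

By \eqref{subg}, $\be_*\tilde A\om=0$ and
\[
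\be_*\|\Pi^\perp\tilde A\om\|^2\le\|\Pi^\perp\tilde A\|_{\HS}^2=\ep^4\iint E_{a,a'}[\tilde V\tilde V^\perp]\,\mu(da)\mu(da')\le C\delta_R\,\ep^4G .
\]
The triangle inequality in $L^2(\bp_*;\HH)$, applied to $\Pi\,\be_*DF+\Pi^\perp DF$, now yields
\[
\Big(\|\Pi\,\be_*DF\|^2+\be_*\|\Pi^\perp DF\|^2\Big)^{1/2}\le\ep\|\bar e_\mu\|+\big(C\delta_R^{1/2}+C_R\ep\big)\ep^2G^{1/2}.
\]
Insert this bound and \eqref{mean} in \eqref{convexineq}.
\end{proof}

The next lemma evaluates the trace when $\mu$ is widely spread.

\begin{lemma}\label{lem:szego}
Fix $R$, and consider a sequence along which $N\to\infty$, $\eta\to0$ and $n\to\bar n\in(0,\infty)$. Let $X_s=X_0+bs+B_s$, where the Brownian motion $B$ is independent of $(X_0,b)$. Assume that $X_0/N$ converges in law to a density $\rho$, that $b\to0$ in probability, and that
\[
|Ee^{-i\upsilon X_0/N+i\theta b}|\le Ce^{-c\upsilon^2}\qquad\text{for }\upsilon\in\R,\ |\theta|\le2R .
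\]
Then $A=nN\,E[\Pi e_X\otimes\Pi e_X]$ satisfies $\limsup\frac1{2N}\Tr f(A)\le\bar n^q\,\ce_2(\rho)$.
\end{lemma}

\begin{proof}
Let $\bar A=\1_{[0,1]}(s)\,\mathrm{Op}(\sigma\1_{|\xi|\le R})\,\1_{[0,1]}(s)$, and let $\phi_N$ be multiplication by $\bar n\rho(y/N)$. Put $w_\eta=\hat\varphi_\eta\1_{|\xi|\le R}$. In the variables $(s,\xi)$, the kernels of $A$ and $\bar A\phi_N$ are respectively
\[
\frac{nN}{2\pi}\,w_\eta(\xi)w_\eta(\xi')\,Ee^{-i\xi X_s+i\xi'X_{s'}}\qquad\text{and}\qquad\frac{\bar nN}{2\pi}\,w_0(\xi)^2e^{-\xi^2|s-s'|/2}\hat\rho\big(N(\xi-\xi')\big).
\]
Substitute $\xi'=\xi-\upsilon/N$. After division by $N$, the difference of the kernels tends to zero almost everywhere, and it is bounded by $Ce^{-c\upsilon^2}\1_{|\xi|\le R}$. Therefore $\|A-\bar A\phi_N\|_{\HS}^2=o(N)$.

The operator $\bar A$ has a kernel $a(s,s',y-y')$ with $a\in L^2$. Thus $\|\bar A\phi\|_{\HS}=\|a\|_{L^2}\|\phi\|_{L^2}$ for any function $\phi(y)$. Also, for an interval $I$,
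\[
\|\1_{I^c}\bar A\1_I\|_{\HS}^2=\int|a(s,s',y)|^2\min(|y|,|I|)\,ds\,ds'dy=o(|I|)\qquad\text{as }|I|\to\infty .
\]
Choose a nonnegative step function $\sum_i\lambda_i\1_{I_i}$, with disjoint intervals $I_i$, within distance $\delta$ of $\bar n\rho$ in $L^2\cap L^q$. Put $A'=\sum_i\lambda_i\1_{NI_i}\bar A\1_{NI_i}$. Then $\|A\|_{\HS}\le C\sqrt N$ and $\|A-A'\|_{\HS}\le(C\delta+o(1))\sqrt N$. By \eqref{berezin} and the definition of $\psi$,
\[
\Tr f(A')\le2N\sum_i|I_i|\,\psi(\lambda_i).
\]
Apply \eqref{klein} and let $\delta\to0$.
\end{proof}

\subsection{Asymptotics of the negative moments}

\begin{theorem}\label{thm:mom}
Let $\frac14<H<\frac12$ and $t_0>0$. As $p/t\to\infty$ with $t\ge t_0$,
\[
\log\be[u(t,x)^{-p}]\sim\cs(p,t),\qquad\log\be[\bar u(t)^{-p}]\sim2\,\cs(p,t/2).
\]
In particular $u(t,x)$ and $\bar u(t)$ are almost surely positive and have finite negative moments of all orders.
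\end{theorem}

\begin{proof}
By stationarity we take $x=0$. It suffices to consider sequences of $(p,t)$ along which the vector $\al$ of \eqref{scales} converges to some $\bar\al$. By \eqref{scalingS} and Propositions \ref{prop:dual} and \ref{prop:explicit}, $\cs(p,t)/\cm\to\sS(\bar\al)>0$. Set $k=(p/L)^{1/(1+2H)}$. The assumptions and \eqref{scales} give
\begin{equation}\label{relations}
k\to\infty,\quad\frac{L^2}t\to\infty,\quad\al_1\cm=p^2tL^{-\beta_1},\quad\al_2\cm=tLk^3=ptk^{2-2H}.
\end{equation}

\smallskip\noindent\textit{Step 1: Reduction of the upper bound to time blocks.}
Fix $Y_r=y_r+r^{2/3}\zeta$ in $\mathcal Y$ and $T\ge1$. Constants may depend on $Y$. Let $\tau=t/\lceil k^2t/T\rceil$, so that $\tau\sim Tk^{-2}$. Partition $[0,t]$ by the multiples of $\tau$ and the points $2^{-i}\tau$, $1\le i\le i_0$. Rename the points of the partition $0=s_0<s_1<\cdots$, and choose $i_0$ so large that $(p+p^2)s_1^H\le1$. Put $\tau_j=s_{j+1}-s_j$ and $r_j=s_j/t$. Note that $\tau_j\le s_j$ for $j\ge1$. By \eqref{approx}, it is enough to bound $\be[u_\eta(t,0)^{-p}]$ for arbitrary choices of $\eta$ with $\eta/\tau\to0$.

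Let $\bar Y$ be the linear interpolation of $Y$ between the $r_j$, and let $X_s=B_s+L\bar Y_{s/t}$, with $B$ an independent Brownian motion. Given the points $X_{s_j}$, the path $X$ consists of independent Brownian bridges. By convexity of the entropy, the entropy $\Ent(X)$ of its law with respect to Wiener measure is at most $\frac{L^2}{2t}E\int_0^1|\dot Y|^2$.

Let $Z_j(x,y)$ be the average of $M_1$ over the bridge from $(s_j,x)$ to $(s_{j+1},y)$. Then $u_\eta(t,0)=\be_B\prod_jZ_j(B_{s_j},B_{s_{j+1}})$, and Jensen's inequality gives
\begin{equation}\label{jensen}
p\log u_\eta(t,0)\ge\sum_jF_j-p\Ent(X),\qquad F_j=p\,E_X\log Z_j(X_{s_j},X_{s_{j+1}}).
\end{equation}
The $F_j$ are independent, so
\begin{equation}\label{sumblocks}
\log\be[u_\eta(t,0)^{-p}]\le\frac\cm2\,E\int_0^1|\dot Y_r|^2dr+\sum_j\log\be e^{-F_j}.
\end{equation}
After rescaling by $\tau_j$, Proposition \ref{prop:block} applies to $F_j$, with $\ep_j=\tau_j^{H/2}$ and a measure $\mu_j$ of mass $p$.

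Fix $R>0$ and $r_*\in(0,1)$. If $\bar\al_2>0$, we use the cutoff $R$ on the blocks with $r_j\ge r_*$, and the cutoff $0$ on the others. If $\bar\al_2=0$, we use the cutoff $0$ on all blocks. The block $j=0$ contributes at most $C(p+p^2)s_1^H\le C$.

\smallskip\noindent\textit{Step 2: Sum over the blocks $j\ge1$.}
There are four terms to estimate.

(a) By \eqref{relations}, $\sum_jp\,\ep_j^2\le Cpt\tau^{H-1}\le C\,T^{H-1}\al_2\cm$.

(b) Let $\bar\rho_r$ be the law of $\bar Y_r$. Plancherel's identity gives
\[
\frac12\ep_j^2\|\bar e_{\mu_j}\|^2=\frac{p^2}{4\pi}\int_{s_j}^{s_{j+1}}\!\!\int S(\xi)e^{-\eta\xi^2}|Ee^{-i\xi X_s}|^2d\xi\,ds\le\al_1\cm\int_{r_j}^{r_{j+1}}\ce_1(\bar\rho_r)\,dr .
\]
For $r\ge r_1$ we have $\ce_1(\bar\rho_r)\le Cr^{-2\beta_1/3}$. By dominated convergence, the sum over $j\ge1$ is at most $\cm\big(\bar\al_1\int_0^1\ce_1(\rho_r)dr+o(1)\big)$.

(c) Take an independent copy $(B',y',\zeta')$ of $(B,y,\zeta)$. Put $\ell_j=r_j^{2/3}$ and $\Delta_j=B_{s_j}-B'_{s_j}+L(y_{r_j}-y'_{r_j})$. Let $\mathcal J$ be the interval with endpoints $\Delta_j/\ell_j$ and $\Delta_{j+1}/\ell_{j+1}$. The ratio of two affine functions is monotone. Hence, on block $j$, the chords of $X$ and $X'$ are at distance at least $\ell_j\operatorname{dist}(L(\zeta'-\zeta),\mathcal J)$. Since $\ell_{j+1}/\ell_j\le1+\tau_j/s_j$ and $\tau_j\le s_j$,
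\[
E|\mathcal J|\le\frac1{\ell_j}\Big(E|\Delta_{j+1}-\Delta_j|+\frac{\tau_j}{s_j}E|\Delta_j|\Big)\le\frac C{\ell_j}\Big(\sqrt{\tau_j}+\frac{L\tau_j}t\Big).
\]
The function $(1+d)^{2H-2}$ is integrable, and $L(\zeta'-\zeta)$ has a density bounded by $C/L$. Therefore $G_j\le Cp^2(\sqrt{\tau_j}+L\tau_j/t)/(L\ell_j)$. Using $2H>\frac12$ and \eqref{relations}, we get
\begin{align*}
\ep_j^4G_j&\le C\Big(\frac{p^2\tau^{2H-1/2}t}L+p^2\tau^{2H}\Big)\int_{r_j}^{r_{j+1}}r^{-2/3}dr\\
&\le C\cm\big(T^{2H-1/2}\al_2+T^{2H}k^{-H}\big)\int_{r_j}^{r_{j+1}}r^{-2/3}dr .
\end{align*}

(d) Suppose that $\bar\al_2>0$ and $r_j\ge r_*$. Put $N=L/\sqrt\tau$ and $n=p\tau^H/N$, so that $n\to T^{H+1/2}$. The rescaled path has the form required in Lemma \ref{lem:szego}, with
\[
X_0/N=Y_{r_j}+B_{s_j}/L,\qquad b=N(Y_{r_{j+1}}-Y_{r_j}).
\]
Here $B_{s_j}/L\to0$, and $N\tau/t\sim\sqrt{T/\al_2}\,k^{-H}\to0$. The bound on the characteristic function comes from $\zeta$. So the lemma applies along any subsequence on which $r_j$ converges. Since $Nn^q=\al_2\cm\tau/t$, we obtain, uniformly in these $j$,
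\[
\tfrac12\Tr f(A_j)\le\al_2\cm\,\frac\tau t\,\big(\ce_2(\rho_{r_j})+o(1)\big).
\]

We now insert (a)--(d) in \eqref{sumblocks}, using $\ep_j\to0$ and $\frac12(a+b)^2\le\frac{1+\delta}2a^2+\delta^{-1}b^2$ for $0<\delta<1$. The result is
\[
\limsup\frac1\cm\log\be[u(t,0)^{-p}]\le(1+\delta)\mathsf A_{\bar\al}(Y)+CT^{H-1}+\frac C\delta\,T^{2H-1/2}\big(\delta_R+r_*^{1/3}\big).
\]
Let $R\to\infty$ and $r_*\to0$, then $\delta\to0$ and $T\to\infty$. By Proposition \ref{prop:dual}, the upper limit is at most $\sS(\bar\al)$.

\smallskip\noindent\textit{Step 3: A Gaussian change of measure.}
For the lower bound, fix $h$ and $n$ as in the definition of $\mathsf D$, and rescale by $k^{-2}$. The coupling becomes $\ep=k^{-H}$, the time horizon becomes $J=k^2t$, and $L$ becomes $N=kL$. By \eqref{relations},
\[
\al_1\cm=p^2\ep^2JN^{-\beta_1},\qquad\al_2\cm=JN=p\,\ep^2J,\qquad\cm/p=N^2/J\to\infty .
\]
In these units we fix $\eta>0$ and $T\ge1$, to be chosen in Step 4. Put
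\[
\sigma_\eta=\sigma e^{-\eta\xi^2}\in L^1(\R^2),\qquad\theta_c=\frac{c\,\sigma_\eta}{1+c\,\sigma_\eta},\qquad n_j(z)=n\Big(\frac{jT}J,\frac zN\Big).
\]
Let $\1_{j,z}$ be the indicator of $[jT,(j+1)T]\times[z,z+T]$, and define
\[
\Theta=\sum_j\Theta_j,\qquad\Theta_j=\frac1T\int_\R\1_{j,z}\,\mathrm{Op}(\theta_{n_j(z)})\,\1_{j,z}\,dz,\qquad m(s,y)=-p\,\ep N^{H-3/2}h\Big(\frac sJ,\frac yN\Big).
\]
The operator $\Theta$ is of trace class and $0\le\Theta\le I$. Let $\widetilde\bp$ be the Gaussian law with mean $m$ and covariance $I-\Theta$. Its entropy with respect to $\bp$ is $\frac12\|m\|^2+\frac12\Tr g(\Theta)$, where $g(x)=-x-\log(1-x)$.

The function $g$ is increasing and convex, and $g(\frac x{1+x})=xf'(x)-f(x)$. Hence
\[
\frac1{8\pi^2}\iint g(\theta_c)\le c\psi'(c)-\psi(c)=(q-1)\psi(c).
\]
Apply \eqref{berezin} to the contraction $\phi\mapsto(T^{-1/2}\1_{j,z}\phi)_{j,z}$. We get
\begin{equation}\label{cost}
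\Ent(\widetilde\bp|\bp)\le\cm\Big(\frac{\al_1}2\|h\|_{L^2}^2+\al_2(q-1)\iint\psi(n)+o(1)\Big).
\end{equation}
By \eqref{approx} and Jensen's inequality,
\begin{equation}\label{lowerjensen}
\log\be[u^{-p}]\ge-p\log\widetilde\be[u_\eta]-\Ent(\widetilde\bp|\bp).
\end{equation}
With $Q_j=\frac12\langle e_B,\Theta_je_B\rangle$, a Gaussian integration gives
\begin{equation}\label{annealed}
\widetilde\be[u_\eta]=\be_B\exp\Big(-\al_1\frac{N^2}J\int_0^1(\varphi_{\eta/N^2}*h)\big(r,B_{rJ}/N\big)dr-\ep^2\sum_jQ_j\Big).
\end{equation}

\smallskip\noindent\textit{Step 4: Lower bound for $u$.}
Let $\bar Q_j$ be the conditional expectation of $Q_j$ given $B$ up to time $jT$. Given $\delta>0$, we claim that $\eta$ and $T$ can be chosen so that, for large $N$,
\begin{equation}\label{claim}
\bar Q_j\ge T\big(\psi'(n_j(B_{jT}))-\delta\big).
\end{equation}
Indeed, $\bar Q_j=\frac1T\int\chi(n_j(B_{jT}+z),z)\,dz$, where
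\[
\chi(c,z)=\tfrac12\,\be_B\big\langle\1_{0,z}e_B,\mathrm{Op}(\theta_c)\1_{0,z}e_B\big\rangle .
\]
This function is nonnegative and nondecreasing in $c$. It is bounded by $\be_B\|\1_{0,z}e_B\|^2$, which is integrable in $z$. Let $\mathsf F_T$ be the product of the Fej\'er kernels of order $T$ in $\xi_0$ and $\xi$. Since $\be_Be^{i\xi(B_s-B_{s'})}=e^{-\xi^2|s-s'|/2}$, Plancherel's identity gives
\[
\frac1T\int\chi(c,z)\,dz=\frac T{8\pi^2}\iint\theta_c\,(\mathsf F_T*\sigma_\eta).
\]
As $T\to\infty$, $\mathsf F_T*\sigma_\eta\to\sigma_\eta$ in $L^1$. As $\eta\downarrow0$, $\frac1{8\pi^2}\iint\theta_c\sigma_\eta$ increases to $\psi'(c)$, uniformly for $0\le c\le\|n\|_\infty$ by Dini's theorem. So the right side is at least $T(\psi'(c)-\delta/2)$ for small $\eta$ and large $T$. Restrict the integral in $z$ to a large bounded interval, on which $n_j(B_{jT}+z)-n_j(B_{jT})\to0$ uniformly as $N\to\infty$. This proves \eqref{claim}.

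Next, $0\le Q_j\le T\gamma_\eta(0)$. For fixed $\lambda$, Azuma's inequality gives
\[
\log\be_B\exp\Big(\lambda\ep^2\sum_j(\bar Q_j-Q_j)\Big)\le C\ep^4J=o(N^2/J).
\]
By H\"older's inequality, we may thus replace $Q_j$ by $\bar Q_j$ in \eqref{annealed}, at the price of multiplying the exponent by a factor arbitrarily close to $1$. We then use \eqref{claim} and $\ep^2J=\al_2N^2/J$. The exponent is now bounded above by $N^2/J$ times a functional of the path $r\mapsto B_{rJ}/N$. These functionals are uniformly bounded and converge uniformly on compact sets. Schilder's theorem and Varadhan's lemma \cite{DZ}, at speed $N^2/J$, give
\[
\limsup\frac J{N^2}\log\widetilde\be[u_\eta]\le\delta-\min_{w_0=0}\int_0^1\Big(\frac12\dot w_r^2+\big(\bar\al_1\varphi_0*h+\bar\al_2\psi'(n)\big)(r,w_r)\Big)dr .
\]
With \eqref{cost} and \eqref{lowerjensen}, this shows that $\liminf\cm^{-1}\log\be[u^{-p}]\ge\mathsf D_{\bar\al}(h,n)-\delta$. Proposition \ref{prop:dual} completes the proof for $u$.

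\smallskip\noindent\textit{Step 5: The Dirac initial condition.}
Let $U(y)=\mathsf p_t(y)\be_B[M_1(B)\mid B_t=y]$. In law, $\bar u_\eta(2t)=\sqrt{4\pi t}\int UU'$, where $U'$ is an independent copy of $U$. Let $\pi_t$ be the density of the variable $X_t$ of Step 1. Jensen's inequality gives
\[
\log\int UU'\ge\int\pi_t\log\frac U{\pi_t}+\int\pi_t\log\frac{U'}{\pi_t}+\int\pi_t\log\pi_t .
\]
The last term is at least $-\frac12\log(C(t+L^2))$. Its sum with $\log\sqrt{4\pi t}$ is therefore bounded below by $-o(\cm/p)$. Applying Jensen's inequality conditionally on $X_t$, and the chain rule for entropy, we see that \eqref{jensen} holds with $\int\pi_t\log(U/\pi_t)$ in place of $\log u_\eta(t,0)$. Steps 1 and 2 now give $\log\be[\bar u(2t)^{-p}]\le(2+o(1))\cs(p,t)$.

Conversely, integrate out the noise on the time interval $[(1-\delta)t,(1+\delta)t]$. The resulting conditional expectation of $\bar u_\eta(2t)$ is at most $\mathsf p_{2\delta t}(0)/\mathsf p_{2t}(0)=\delta^{-1/2}$ times the product of two independent copies of $u_\eta((1-\delta)t,0)$. Hence
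\[
\be[\bar u(2t)^{-p}]\ge\delta^{p/2}\,\be\big[u((1-\delta)t,0)^{-p}\big]^2 .
\]
We have $p=o(\cm)$, and a time change in \eqref{defS} gives $\cs(p,(1-\delta)t)\ge(1-\delta)\cs(p,t)$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\section{Lower tail estimates}\label{sec:tail}

\subsection{The phase transition}

Define $\ci(s,t)=\sup_{p>0}\{ps-\cs(p,t)\}$. With $\kappa=\frac{1+2H}{2-2H}$ and $b_H$ as in \eqref{psi}, let
\begin{align}
K_1&=\frac{2H^{2-H}\,\Gamma(H)}{\Gamma(2H+1)\,\Gamma(4-H)}\left(\frac{\Gamma\big(\frac1{2-2H}\big)}{\sqrt\pi\,\Gamma\big(\frac{2-H}{2-2H}\big)}\right)^{2-2H},\label{K1}\\
K_2&=\frac{\sqrt2\,(2\kappa-1)^{\kappa+1/2}\,\Gamma(\kappa)\,\Gamma(\kappa+1)}{\big((2\kappa+2)\,b_H\big)^{\kappa}\,\Gamma(\kappa+\frac12)\,\Gamma(\kappa+\frac52)} .\label{K2}
\end{align}

\begin{theorem}\label{thm:tail}
Let $\frac14<H<\frac12$ and $x\in\R$.

\noindent\emph{(i)} For every $t_0>0$, as $s/t\to\infty$ with $t\ge t_0$,
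\[
-\log\bp\big(u(t,x)\le e^{-s}\big)\sim\ci(s,t),\qquad-\log\bp\big(\bar u(t)\le e^{-s}\big)\sim2\,\ci(s/2,t/2).
\]

\noindent\emph{(ii)} For every $t>0$, $\lim_{s\to\infty}s^{-\nu(H)}\log\bp(u(t,x)\le e^{-s})=-K(t)$, where
\[
K(t)=\begin{cases}K_1t^{-H}&\text{if }H>H_c,\\ \ci(1,t)\in(0,\infty)&\text{if }H=H_c,\\ K_2t^{-3H/(2-2H)}&\text{if }H<H_c.\end{cases}
\]

\noindent\emph{(iii)} For every $H\in(\frac14,\frac12)$,
\[
\lim_{a\to\infty}\limsup_{t\to\infty}\Big|\,a^{-\frac{4-H}{2-2H}}\,t^{-2}\log\bp\big(u(t,x)\le e^{-at}\big)+K_2\Big|=0 .
\]
\end{theorem}

\begin{remark}
As $H\uparrow\frac12$, $K_1$ tends to $8\sqrt2/(15\pi)$, the white noise constant of \cite{MKV,Pu}. The corresponding limit for $\bar u$ is $4\sqrt2/(15\pi)$, in agreement with \cite{CG}. The exponent $\nu(H)$ is not monotone: it tends to $\frac52$ at both ends of $(\frac14,\frac12)$, and is largest at $H_c$.
\end{remark}

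\begin{proof}[Proof of Theorem \ref{thm:tail}]
Given $(s,t)$, let
\[
p_1=s^{2-H}t^{-H},\qquad p_2=t\,(s/t)^{\kappa+1/2},\qquad p=\min(p_1,p_2).
\]
For this $p$, the quantities in \eqref{scales} are $L=\sqrt{st}$, $\cm=ps$ and $\al_i=(p/p_i)^{d_i-1}$. Moreover $p/t\to\infty$. We may assume that $\al\to\bar\al$. Theorem \ref{thm:mom} and \eqref{scalingS} give, for every $\lambda>0$,
\[
\frac1\cm\log\be\exp\Big(\lambda\cm\cdot\frac{-\log u(t,x)}s\Big)\longrightarrow\Lambda(\lambda):=\lambda\,\sS(\lambda\bar\al_1,\lambda^{q-1}\bar\al_2).
\]
The function $\Lambda$ is convex, being a limit of convex functions. It is also an infimum of functions $\phi(\lambda)=a_0\lambda+a_1\lambda^2+a_2\lambda^q$ with $a_i\ge0$, and these satisfy $\phi''\le2\phi/\lambda^2$. Hence $\Lambda(\lambda+\delta)+\Lambda(\lambda-\delta)-2\Lambda(\lambda)=O(\delta^2)$, and $\Lambda$ is differentiable on $(0,\infty)$. By Propositions \ref{prop:dual} and \ref{prop:explicit}, $\Lambda(\lambda)/\lambda$ tends to $0$ as $\lambda\to0$ and to $\infty$ as $\lambda\to\infty$.

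The G\"artner--Ellis theorem \cite{DZ}, applied to the positive part of $-\log u(t,x)/s$, yields
\[
\frac1\cm\log\bp\big(u(t,x)\le e^{-s}\big)\longrightarrow-\sup_{\lambda>0}\{\lambda-\Lambda(\lambda)\}\in(-\infty,0).
\]
On the other hand, $\ci(s,t)/\cm=\sup_\lambda\lambda\big(1-\sS(\lambda\al_1,\lambda^{q-1}\al_2)\big)$. Only bounded $\lambda$ contribute, so this is a continuous function of $\al$ on $\{\max(\al_1,\al_2)=1\}$. This proves (i) for $u$. The proof for $\bar u$ is the same.

If $p_i$ is negligible with respect to the other of $p_1,p_2$, then $\bar\al$ is the $i$th unit vector. By Proposition \ref{prop:explicit}, $\Lambda(\lambda)=c_i\lambda^{(2d_i+\beta_i)/(2+\beta_i)}$. Maximizing $\lambda-\Lambda(\lambda)$ and substituting the values of $E_i$, $m_i$ and $I_{\beta_i}$ gives $K_i$. Thus $\ci(s,t)\sim K_i\,p_is$ in this case. Now
\[
\frac{p_2}{p_1}=\Big(\frac st\Big)^{\frac{4-H}{2-2H}-(3-H)}\,t^{2H-1},\qquad\frac{4-H}{2-2H}-(3-H)=-\frac{2H^2-7H+2}{2-2H}.
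\]
This exponent is negative for $H<H_c$ and positive for $H>H_c$, which gives (ii) for $H\ne H_c$. If $H=H_c$, then $\al$ does not depend on $s$, so $\ci(s,t)=s^{\nu(H)}\ci(1,t)$.

Finally, for $s=at$ with $a$ fixed, $p_2/p_1\to0$ as $t\to\infty$. If (iii) failed, it would fail along a sequence with $a\to\infty$, $t\to\infty$ and $p_2/p_1\to0$. This contradicts what we have just proved.
\end{proof}

\subsection{Depth of the valleys}

The white noise version of the next result is due to Pu \cite{Pu}. His proof uses association. Since our noise is negatively correlated, we use localization instead.

\begin{theorem}\label{thm:valleys}
Let $\frac14<H<\frac12$ and $t>0$, and write $\nu=\nu(H)$. For the continuous version of $u$, almost surely,
\[
\lim_{N\to\infty}(\log N)^{-1/\nu}\min_{|x|\le N}\log u(t,x)=-K(t)^{-1/\nu}.
\]
\end{theorem}

\begin{proof}
For $c>0$ let $s=(c\log N/K(t))^{1/\nu}$. Then $e^s=N^{o(1)}$, and by Theorem \ref{thm:tail}, $\bp(u(t,0)\le\lambda e^{-s})=N^{-c+o(1)}$ for every fixed $\lambda>0$. We show that the event $\Omega_N=\{\min_{|x|\le N}u(t,x)\le e^{-s}\}$ has polynomially small probability if $c>1$, and that its complement does if $c<1$. The Borel--Cantelli lemma along $N=2^j$ and monotonicity in $N$ then give the result.

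\smallskip\noindent\textit{Step 1: $c>1$.}
By \cite{BJQ}, $\|u(t,x)-u(t,y)\|_{L^m}\le C_m|x-y|^H$ for all $m$ and all small $|x-y|$. Use a grid of mesh $N^{-\delta}$, with $1+\delta<c$. By Kolmogorov's criterion, for large $m$,
\[
\bp(\Omega_N)\le CN^{1+\delta}\Big(\bp\big(u(t,0)\le2e^{-s}\big)+C_me^{ms}N^{-\delta mH/2}\Big),
\]
which is polynomially small.

\smallskip\noindent\textit{Step 2: $c<1$.}
Let $u^\ell(x)$ be the conditional expectation of $u(t,x)$ given the restriction of $\om$ to $\R_+\times[x-\ell,x+\ell]$. We claim that
\begin{equation}\label{local}
\|u(t,0)-u^\ell(0)\|_{L^m}\le C_m\ell^{-1/2},\qquad\ell\ge1,\ m\ge2 .
\end{equation}
It suffices to prove this for $u_\eta$, uniformly in $\eta$. By the Gaussian Poincar\'e inequality in $L^m$, we need to bound the moments of $\|\1_{|y|>\ell}Du_\eta\|$, where $Du_\eta=\be_B[M_1e_B]$. Split this expectation according to the event $\mathcal G=\{\sup_{[0,t]}|B|\le\ell/2\}$. On $\mathcal G$, \eqref{decay} gives $\|\1_{|y|>\ell}e_B\|\le C\ell^{-1/2}$. So this part is at most $C\ell^{-1/2}u_\eta$, and the moments of $u_\eta$ are bounded. For the other part, take $2m$ independent copies of $B$ and put $V_{ij}=\langle e_{B^i},e_{B^j}\rangle$. By Lemma \ref{lem:kernel},
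\[
\be\big\|\be_B[M_1e_B\1_{\mathcal G^c}]\big\|^{2m}=\be_B\Big[e^{\sum_{i<j}V_{ij}}\prod_{i=1}^mV_{2i-1,2i}\prod_{i=1}^{2m}\1_{\mathcal G^c}(B^i)\Big]\le C_me^{-c'\ell^2}.
\]
This proves \eqref{local}.

Now take $\ell=N^\delta$ with $c<1-\delta$. By \eqref{local} with $m$ large,
\[
\bp\big(|u(t,0)-u^\ell(0)|>\tfrac14e^{-s}\big)\le N^{-2},\qquad\text{and so}\qquad\bp\big(u^\ell(0)\le\tfrac12e^{-s}\big)\ge N^{-c+o(1)}.
\]
The variables $u^\ell(x)$, for $x\in2\ell\mathbb Z\cap[-N,N]$, are independent and identically distributed, and their number is of order $N^{1-\delta}$. Therefore $\bp(\Omega_N^c)\le\exp(-N^{1-\delta-c+o(1)})+CN^{-1}$.
\end{proof}

\end{document}
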